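\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\Lbd{\Lambda}
\def\udB{\overline{\dim}_B}
\def\ldB{\underline{\dim}_B}
\def\vol{\mathrm{vol}}
\def\h{h_{\mathrm{c}}}
\def\Gr{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Growth of the convex core and the dimension gap]
{Growth and amenability of the convex core and the dimension gap of a Kleinian group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the Hausdorff dimension of the limit set and the convex core entropy of an arbitrary non-elementary Kleinian group from above, in terms of the critical exponent and the volume growth of the convex core. For $(n+1)$-manifolds with injectivity radius bounded below and critical exponent at most $n/2$, we determine exactly which values these four invariants can take together. We also prove the amenability conjecture of Falk and Matsuzaki for Ahlfors regular limit sets, in a form valid in all dimensions, and show that without regularity both of its implications fail.
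\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a non-elementary Kleinian group acting on $\B^{n+1}$. We write $\delta$ for its critical exponent, $\h$ for its convex core entropy, and $\dim_H$, $\ldB$, $\udB$ for the Hausdorff, lower and upper box-counting dimensions of its limit set. Falk and Matsuzaki \cite[Theorem~1]{fm} established that
\begin{equation}\label{fmchain}
\delta\le\dim_H\le\h=\udB ,
\end{equation}
the first inequality being due to Bishop and Jones \cite{bj}, and asked when gaps occur. There are none for geometrically finite groups \cite{sul84,su}; for finitely generated groups acting on $\B^3$ see \cite{bis,bj}. In general both inequalities can be strict \cite{pat,fs,fra}.

Our first aim is to complete \eqref{fmchain} by inequalities in the opposite direction. They involve the \emph{growth rate $\omega$ of the convex core}, that is, the exponential rate of volume growth of the $1$-neighbourhood of the convex core in $\B^{n+1}/G$. We call $G$ \emph{thick} if $\inf\{d(x,gx):x\in\B^{n+1},\,g\ne1\}>0$. The following result collects Theorems~\ref{hausdorff}, \ref{small} and \ref{large}.

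\begin{introtheorem}\label{A}
Every non-elementary Kleinian group acting on $\B^{n+1}$ satisfies
$$
\delta\le\dim_H\le\max\Big\{\omega,\ \delta+\frac\omega2\Big\}
$$
and
$$
\max\{\dim_H,\omega\}\le\h\le
\begin{cases}
\dfrac{n(2\delta+\omega)}{n+2\delta}&\text{if }\delta\le n/2,\\[3mm]
\delta+\omega-\dfrac{\delta\omega}{n}&\text{if $\delta\le n/2$ and $G$ is thick},\\[3mm]
\dfrac n2+\sqrt{\Big(\delta-\dfrac n2\Big)^2+\dfrac{\omega^2}4}&\text{if }\delta\ge n/2 .
\end{cases}
$$
\end{introtheorem}

In particular, $\delta=\dim_H$ whenever the convex core grows subexponentially. If in addition $G$ is thick or $\h\ge n/2$, then equality holds throughout \eqref{fmchain} (Corollary~\ref{subexp}).

The closest earlier result is the growth--cogrowth inequality $\delta(\Gamma)\le\delta(G)+\frac12\omega(\Gamma/G)$, where $G$ is an infinite normal subgroup of $\Gamma$ and $\omega(\Gamma/G)$ is the growth rate of the quotient. Jaerisch and Matsuzaki \cite{jm17,jm20} conjectured and proved it for free groups, and Coulon \cite{cou} proved it for groups with a contracting element. It was extended to confined subgroups by Choi, Gekhtman, Yang and Zheng \cite{cgyz} and by Ding and Yang \cite{dy}. If $G$ is normal in a convex cocompact group $\Gamma$, then $\omega\le\dim_H=\delta(\Gamma)\le2\delta$ by \cite{fs}, and our bound for $\dim_H$ reduces to this inequality. Theorem~\ref{A}, however, requires neither an ambient group nor any homogeneity. For groups of the first kind, the bound for $\delta\ge n/2$ is Brooks' inequality $\lambda_0\le\omega^2/4$ \cite{bro81}. Bounds in terms of $\delta$ alone for certain subsets of the horospheric limit set are given in \cite{fm20}.

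For thick groups with $\delta\le n/2$ there are no relations other than those of Theorem~\ref{A}. This is Theorem~\ref{range} below.

\begin{introtheorem}\label{B}
Let $n\ge1$ and $0<\alpha\le n/2$. There is a thick Kleinian group acting on $\B^{n+1}$, non-elementary and with $(\delta,\dim_H,\h,\omega)=(\alpha,s,h,w)$, if and only if
$$
0\le w\le n,\qquad \alpha\le s\le\max\Big\{w,\alpha+\frac w2\Big\},\qquad
\max\{s,w\}\le h\le\alpha+w-\frac{\alpha w}n .
$$
\end{introtheorem}

Thus the largest gap $\h-\delta$ of a thick group is linear in $\omega$ for $\delta\le n/2$, whereas for $\delta>n/2$ it is at most $\omega^2/(8\delta-4n)$. Taking $n$ large, we also see that our bound for $\dim_H$ is the best one independent of $n$, for all $\delta$ and $\omega$. Thickness cannot be omitted: Example~\ref{thin} has $\omega=0$ and $\h=2\delta/(1+2\delta)>\delta$. We do not determine the optimal bounds for fixed $n$ and $\delta>n/2$, nor the optimal bound for $\h$ among all groups which are not thick.

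Our second aim is a criterion for $\delta=\h$. Consider a hyperbolic surface of infinite type with \emph{strongly bounded geometry}, which means that it has a pants decomposition whose geodesics have lengths bounded away from $0$ and $\infty$. Let $\Gr$ be the adjacency graph of the pants. Conjecture~1 of \cite{fm} states that $\delta<\h$ if and only if $\Gr$ is non-amenable. In Theorem~\ref{amenable} and Corollary~\ref{pants} we prove this for Ahlfors regular limit sets, and in every dimension.

\begin{introtheorem}\label{C}
If the limit set of a non-elementary Kleinian group is Ahlfors regular, then $\delta<\h$ if and only if its convex core is non-amenable.
\end{introtheorem}

For normal subgroups of convex cocompact groups this is the amenability theorem of Brooks \cite{bro85}, Stadlbauer \cite{sta} and Dougall and Sharp \cite{ds}. Far-reaching versions for pairs of groups are proved in \cite{cds,cdst}. In Theorem~\ref{C} there is only one group, and a martingale estimate replaces the dynamics of the larger one.

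Let $V_x(R)$ be the volume of the part of the $1$-neighbourhood of the convex hull within distance $R$ of $x$. Ahlfors regularity gives $V_x(R)\asymp e^{\h R}$, uniformly for $x$ in the convex hull and $R\ge1$. One extra factor $R$ already destroys the criterion, as Examples~\ref{exA} and \ref{exB} show together with the rest of the following statement.

\begin{introtheorem}\label{D}
There are hyperbolic surfaces of infinite type with strongly bounded geometry, without cusps and with tight convex core, of each of the following kinds.
\begin{enumerate}
\item $\Gr$ is non-amenable, $\delta=\h$, and $c\,e^{\h R}\le V_x(R)\le CRe^{\h R}$.
\item $\Gr$ is amenable, the group is of divergence type, and $\delta=\dim_H=\ldB<\h$.
\end{enumerate}
\end{introtheorem}

Here \emph{tight} means that the convex core lies within bounded distance of its boundary. Hence both implications of \cite[Conjecture~1]{fm} are false in general. Groups of bounded type in the sense of \cite{fm} satisfy $\dim_H=\h$ by \cite[Theorem~7]{fm}. So (2) also disproves the conjecture at the end of \cite{fm} that tight groups of divergence type are of bounded type.

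\section{Preliminaries}

Kleinian groups may have torsion. Let $o$ be the origin of $\B^{n+1}$, put $|x|=d(o,x)$ and $|g|=d(o,go)$, and let $B_R(x)$ be the closed hyperbolic ball. The angle $\angle_x$ at $x$ is a metric on $\S^n$, with balls $D_x(\xi,\rho)$. The point of the ray $[x,\xi)$ at distance $t$ from $x$ is $\xi^x_t$. We omit $x$ when $x=o$. For $E\subset\S^n$, let $N_T(E)$ be the largest cardinality of an $e^{-T}$-separated subset of $E$. The box-counting dimensions of $E$ are the upper and lower limits of $T^{-1}\log N_T(E)$. The letters $c,C$ denote positive constants, which may depend on $n$ and on the group and may change from line to line.

Let $\Lbd$ be the limit set of $G$, let $H$ be its convex hull, and let $Y$ be the closed $1$-neighbourhood of $H$, which is convex. Put $M=\B^{n+1}/G$ and $\hat Y=Y/G$.

\begin{definition}
Let $V_x(R)=\vol(Y\cap B_R(x))$ and $V=V_o$. Let $v(R)$ be the volume of the image of $Y\cap B_R(o)$ in $M$. The \emph{convex core entropy} and the \emph{growth rate of the convex core} are
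$$
\h=\limsup_{R\to\infty}\frac{\log V(R)}R,\qquad
\omega=\limsup_{R\to\infty}\frac{\log v(R)}R .
$$
\end{definition}

Clearly $0\le\omega\le\h\le n$. Neither number depends on the base point, and outside Section~\ref{sec-range} we conjugate so that $o\in H$. We use the following standard facts.

\begin{itemize}
\item[(H1)] Each side of a geodesic triangle lies in the $1$-neighbourhood of the other two. There is $\kappa=\kappa(n)$ such that for all $x,y\in Y$ some $\xi\in\Lbd$ satisfies $d(y,\xi^x_t)\le\kappa$ with $t=d(x,y)$.
\item[(H2)] We have $\sinh\frac12d(\xi^x_t,\eta^x_t)=\sinh t\,\sin\frac12\angle_x(\xi,\eta)$. Seen from $x$, the ball $B_\rho(y)$ lies within angle $\pi e^{\rho-d(x,y)}$ of $y$, and a half-space at distance $t$ lies within angle $\pi e^{-t}$ of its nearest point.
\item[(H3)] We have $\delta>0$ and $\#\{g\in G:|g|\le R\}\le Ce^{\delta R}$ \cite{sul79}.
\item[(H4)] The bottom $\lambda_0$ of the $L^2$-spectrum of $M$ equals $\delta(n-\delta)$ if $\delta\ge n/2$, and $n^2/4$ otherwise (Elstrodt, Patterson, Sullivan; see \cite{sul87}).
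\end{itemize}

By (H2), the unit balls centred at the points $\xi_{T-1}$, with $\xi$ in an $e^{-T}$-separated subset of $\Lbd$, have bounded overlap. They lie in $Y\cap B_T(o)$, so $N_T(\Lbd)\le CV(T)$ for $T\ge1$.

\section{Critical exponent, dimensions and growth of the convex core}

For $x\in\B^{n+1}$ put
$$
m(x)=\#\{g\in G:d(x,go)\le d(x,o)\}.
$$
The level sets of $m$ are the classical Brillouin zones of the orbit. We also put $G_j=\{g\in G:2j\le|g|<2j+2\}$ for integers $j\ge0$. An angle $\angle(x,y)$ with $x=o$ or $y=o$ is taken to be $0$.

\begin{lemma}\label{zones}
\begin{enumerate}
\item $\vol\{x\in Y\cap B_R(o):m(x)\le k\}\le k\,v(R)$.
\item If $g$ is counted by $m(x)$, then $|g|\le2|x|$ and $\angle(x,go)\le\pi e^{-|g|/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the set in (1) and fix a point $x$ whose orbit meets $E$. Among the $g$ with $gx\in E$ choose $g_0$ with $|g_0x|$ maximal. For each such $g$ we have $d(g_0x,g_0g^{-1}o)=|gx|\le|g_0x|$, so their number is at most $m(g_0x)\le k$. Thus the projection of $E$ to $M$ is at most $k$-to-one, which gives (1). In (2) we may assume $go\ne o$. Then $x$ lies in the half-space bounded by the bisector of $[o,go]$, at distance $|g|/2$ from $o$, and (H2) applies.
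\end{proof}

\begin{theorem}\label{hausdorff}
For every non-elementary Kleinian group, $\dim_H\Lbd\le\max\{\omega,\delta+\omega/2\}$.
\end{theorem}

\begin{proof}
For a large constant $K$ and integers $j,T\ge0$ define
$$
m_j(\xi)=\#\{g\in G_j:\angle(\xi,go)\le Ke^{-j}\},\qquad M_T(\xi)=\sum_{j\le T}m_j(\xi).
$$
By (H3), $1\le M_T\le Ce^{2\delta T}$. Let $T\ge2$. If $x\in B_1(\xi_{T-1})$, then $|x|\le T$ and $\angle(x,\xi)\le Ce^{-T}$. Hence $m(x)\le M_T(\xi)$ by Lemma~\ref{zones}(2), provided $K$ was chosen large enough. Lemma~\ref{zones}(1) and the bounded overlap of these balls give
\begin{equation}\label{few}
N_T\{\xi\in\Lbd:M_T(\xi)\le k\}\le Ck\,v(T).
\end{equation}
Each $g\in G_T$ is counted by $m_T$ at boundedly many points of an $e^{-T}$-separated set. Therefore
\begin{equation}\label{many}
N_T\{\xi\in\Lbd:m_T(\xi)\ge k\}\le Ce^{2\delta T}/k .
\end{equation}

The set of $\xi\in\Lbd$ with $\sup_TM_T(\xi)<\infty$ is, by \eqref{few}, a countable union of sets of upper box-counting dimension at most $\omega$. Every other $\xi\in\Lbd$ belongs to infinitely many of the sets
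$$
E_T=\{\xi\in\Lbd:m_T(\xi)\ge T^{-2}M_T(\xi)\}.
$$
Indeed, otherwise $M_T(\xi)\le(1-T^{-2})^{-1}M_{T-1}(\xi)$ for all large $T$, and $M_T(\xi)$ would be bounded. Split $E_T$ into $O(T)$ parts on which $k\le M_T<2k$, with $k$ a power of $2$. By \eqref{few} and \eqref{many}, each part has
$$
N_T\le C\min\{k\,v(T),\,T^2e^{2\delta T}/k\}\le CTe^{\delta T}v(T)^{1/2}.
$$
So $\sum_TN_T(E_T)e^{-\sigma T}<\infty$ for all $\sigma>\delta+\omega/2$. It follows that $\limsup_TE_T$ has Hausdorff dimension at most $\delta+\omega/2$.
\end{proof}

For thick groups, the estimate (H3) is almost uniform in the centre of the ball.

\begin{lemma}\label{uniform}
If $G$ is thick, then
$$
P(T):=\sup_{z\in\B^{n+1}}\#\{g\in G:d(z,go)\le T\}\le C\sqrt{T+1}\,e^{\delta T}\qquad(T\ge0).
$$
Consequently, $\ldB\Lbd\le\delta+\liminf_{R\to\infty}R^{-1}\log v(R)$.
\end{lemma}

\begin{proof}
Fix $z$, let $A=\{g:d(z,go)\le T\}$, and consider pairs $(g,g')\in A^2$.

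Suppose that $d(z,[go,g'o])>4$. The point $z_g\in[z,go]$ at distance $3$ from $z$ is then within distance $1$ of $[z,g'o]$, so $d(z_g,g'o)\le T-1$. There are at most $\#A\cdot P(T-1)$ such pairs.

For any other pair, $\gamma=g^{-1}g'$ satisfies $|\gamma|\le2T$, and $g^{-1}z$ is within distance $4$ of $[o,\gamma o]$. By thickness each $\gamma$ allows at most $C(T+1)$ elements $g$. Hence
$$
(\#A)^2\le\#A\cdot P(T-1)+C(T+1)e^{2\delta T},
$$
and so $P(T)\le P(T-1)+C\sqrt{T+1}\,e^{\delta T}$. Since $P(T)=0$ for $T<0$, iteration proves the first claim. For the second, note that $m(x)\le P(|x|)$. Lemma~\ref{zones} then gives $N_R(\Lbd)\le CV(R)\le CP(R)v(R)$.
\end{proof}

\begin{theorem}\label{small}
If $\delta\le n/2$, then $\h\le n(2\delta+\omega)/(n+2\delta)$. If moreover $G$ is thick, then $\h\le\delta+\omega-\delta\omega/n$.
\end{theorem}

\begin{proof}
Let $0\le T\le R$. Write $m=m'+m''$, where $m'$ counts the elements with $|g|\le2T$. By Lemma~\ref{zones}(2), (H3) and $2\delta\le n$,
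$$
\int_{B_R(o)}m''\le C\sum_{2T<|g|\le2R}e^{n(R-|g|/2)}\le C(R+1)e^{2\delta T+n(R-T)}.
$$
Suppose that $m'\le k$ everywhere. At each point either $m\le2k$ or $m''>k$, and therefore
\begin{equation}\label{split}
V(R)\le2k\,v(R)+C(R+1)e^{2\delta T+n(R-T)}/k .
\end{equation}
We may always take $k=Ce^{2\delta T}$. The choice $T=(n-\omega)R/(n+2\delta)$ yields the first bound.

Now let $G$ be thick and $x\in[o,\xi)$. If $g\in G_j$ is counted by $m(x)$, then $d(\xi_j,go)\le j+4$ by Lemma~\ref{zones}(2) and (H2). Hence $m'\le\sum_{j\le T}P(j+4)$, and Lemma~\ref{uniform} allows $k=C\sqrt{T+1}\,e^{\delta T}$. With $T=(1-\omega/n)R$, both terms in \eqref{split} are at most $e^{\delta T+\omega R+o(R)}$.
\end{proof}

For $\delta\ge n/2$ we use Agmon's method of exponential weights \cite{agm}.

\begin{theorem}\label{large}
If $\delta\ge n/2$, then $\h\le n/2+\sqrt{(\delta-n/2)^2+\omega^2/4}$.
\end{theorem}

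\begin{proof}
Let $\sigma$ exceed the right-hand side and put $\mu=\sigma(n-\sigma)$. By (H4), $\lambda_0-\mu>\omega^2/4$. Choose $\beta>\omega/2$ with $\beta^2<\lambda_0-\mu$. Let $\chi=\sum_{g\in G}\mathbf 1_{B_1(go)}$, regarded as a function on $M$, and let $u=(-\Delta-\mu)^{-1}\chi\in W^{1,2}(M)$.

The resolvent equals $\int_0^\infty e^{\mu t}e^{t\Delta}dt$, and the heat kernel of $M$ is the sum over $G$ of that of $\B^{n+1}$. So the kernel of the resolvent is the sum over $G$ of the Green function of $-\Delta-\mu$ on $\B^{n+1}$. That function is at least $ce^{-\sigma d(x,y)}$, whence $u(x)\ge c\sum_ge^{-\sigma|gx|}$.

Let $r$ be the distance in $M$ from the image of $o$, and let $\rho=\min\{\beta r,K\}$. Testing the equation for $u$ against $e^{2\rho}u$ gives
$$
\int_Me^{2\rho}u\chi=\int_M\Big(|\nabla(e^\rho u)|^2-(\mu+|\nabla\rho|^2)e^{2\rho}u^2\Big)
\ge(\lambda_0-\mu-\beta^2)\|e^\rho u\|_2^2 .
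$$
As $\chi$ has compact support, $\|e^\rho u\|_2$ is bounded independently of $K$. Thus $e^{\beta r}u\in L^2(M)$, and
$$
c\int_Ye^{-\sigma|x|}\,dx\le\int_{\hat Y}u\le\|e^{\beta r}u\|_2\Big(\int_{\hat Y}e^{-2\beta r}\Big)^{1/2}<\infty
$$
because $2\beta>\omega$. This shows that $\h\le\sigma$.
\end{proof}

\begin{corollary}\label{subexp}
If $\omega=0$, then $\delta=\dim_H\Lbd$. If in addition $G$ is thick or $\h\ge n/2$, then the box-counting dimension of $\Lbd$ exists and equals $\delta$.
\end{corollary}

\begin{proof}
Combine the three theorems with \eqref{fmchain}, and note that $\delta<n/2$ would force $\h\le2n\delta/(n+2\delta)<n/2$.
\end{proof}

\section{Examples with prescribed invariants}\label{sec-range}

Our examples are assembled from convex polyhedra with disjoint faces.

\begin{definition}
A \emph{block} with centre $z$ is given by an at most countable family of at least two \emph{directions} $\xi_W\in\S^n$ and by numbers $\ell_W$ such that
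\begin{equation}\label{block}
\vartheta_W:=\inf_{W'\ne W}\angle_z(\xi_W,\xi_{W'})>0,\qquad \ell_W\ge c_0-\log\vartheta_W .
\end{equation}
Here $c_0$ is a large absolute constant. Let $p_W\in[z,\xi_W)$ be the point at distance $\ell_W$ from $z$. The \emph{wall} $W$ is the hyperplane orthogonal to this ray at $p_W$. The block is the closed region containing $z$ and bounded by the walls. Its \emph{spine} is the union of the segments $[z,p_W]$.
\end{definition}

For two walls with parameters $\ell,\ell'$ and angle $\vartheta$ we have
\begin{align*}
\cosh d(W,W')&=\cosh\ell\cosh\ell'\,(1-\cos\vartheta)-\cosh(\ell-\ell'),\\
\cosh d(p_W,p_{W'})&=\sinh\ell\sinh\ell'\,(1-\cos\vartheta)+\cosh(\ell-\ell').
\end{align*}
By \eqref{block} the first terms dominate. Thus, with absolute error terms,
\begin{equation}\label{walls}
1\le d(W,W')=d(p_W,p_{W'})+O(1)=\ell+\ell'+2\log\vartheta+O(1).
\end{equation}
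In particular, the orthogonal projection to $W$ maps every $p_{W'}$, and hence the whole spine, to within bounded distance of $p_W$.

Glue a countable family of blocks along a pairing of all their walls, by isometries matching the points $p_W$, so that the result $M$ is connected and oriented. Since distinct walls of a block are at distance at least $1$, the hyperbolic manifold $M=\B^{n+1}/G$ is complete. The lifts of the blocks, which we call \emph{tiles}, form a tree on which $G$ acts freely. If a path without backtracking in this tree crosses the walls $W_0,\dots,W_k$, then
\begin{equation}\label{chain}
\sum_{i=1}^kd(W_{i-1},W_i)\le d(W_0,W_k)\le d(p_{W_0},p_{W_k})\le\sum_{i=1}^k\big(d(W_{i-1},W_i)+C\big).
\end{equation}
It follows that every $g\ne1$ has translation length at least $1$, so $G$ is thick. It also follows that the polygons with vertices $p_{W_i}$ are uniform quasi-geodesics.

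One block, the \emph{root}, will have a lift centred at $o$. In our examples both sides of every wall of the tiling contain lifts of the root. Moreover, every block has two directions whose angle exceeds a fixed positive constant. Under these conditions,
\begin{equation}\label{spine}
\text{$H$ is at finite Hausdorff distance from the union of the spines of the tiles.}
\end{equation}
Indeed, the polygons lie near the spines and join any two points in the orbit of some $p_W$, which gives one inclusion. Conversely, each $[z,p_W]$ lies near a segment $[p_{W'},p_W]$. This extends to a bi-infinite polygon, whose end points belong to $\Lbd$.

We control the critical exponent by positive weights $\phi(W)$ which agree on paired walls. Suppose that in every block
\begin{equation}\label{weights}
\sum_{W'\ne W}e^{-\alpha d(W,W')}\phi(W')\le\tfrac12\phi(W)\quad\text{for all walls }W,
\end{equation}
and that $\sum e^{-\alpha\ell_W}\phi(W)<\infty$ in the root. Summing over paths in the tree and using \eqref{chain}, we obtain
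\begin{equation}\label{total}
\sum_{W\text{ wall of the tiling}}e^{-\alpha d(o,W)}\phi(W)<\infty .
\end{equation}
Restricting this sum to the orbit of one wall shows that $\delta\le\alpha$.

\begin{theorem}\label{range}
Let $0<\alpha\le n/2$. A quadruple $(\alpha,s,h,w)$ equals $(\delta,\dim_H,\h,\omega)$ for some thick non-elementary Kleinian group acting on $\B^{n+1}$ if and only if it satisfies the inequalities of Theorem~\ref{B}.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{fmchain} and Theorems~\ref{hausdorff} and \ref{small}. For sufficiency we attach two branches to a root. Remote handles will enlarge the limit set at no cost to the critical exponent, an idea which goes back to Patterson \cite{pat}.

\emph{Branches.} A branch has parameters $0\le\gamma<2\alpha$ and $\theta\ge0$. For $j\ge1$ put
$$
a_j=\lceil2e^{(2\alpha-\gamma)j}\rceil,\qquad r_j=\lceil e^{2\gamma j}\rceil,\qquad b_j=r_ja_{j+1},
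$$
and let $\ell(k)=\frac1{2\alpha}\log(k\log k)+c_1$, with $c_1$ large. A block of \emph{level} $j$ has three kinds of walls:
\begin{itemize}
\item $a_j$ \emph{entrances} at distance $\ell(a_j)$, with $ca_j^{-1/n}$-separated directions within $\pi/4$ of the south pole;
\item $b_j$ \emph{exits} at distance $\ell(b_j)$, with $cb_j^{-1/n}$-separated directions within $\pi/4$ of the north pole;
\item $2\lceil e^{n\theta j^2}\rceil$ \emph{handle walls}, with $ce^{-\theta j^2}$-separated directions within $\pi/8$ of the equator, glued to each other in pairs.
\end{itemize}
There is one block of level $1$. The exits of each block of level $j$ are glued to the entrances of $r_j$ new blocks of level $j+1$. So there are $e^{\gamma j^2+O(j)}$ blocks of level $j$.

The first branch has $\theta=0$. It has $\gamma=2(s-\alpha)$ if $s>w$, and $\gamma=0$ otherwise. In the former case $\gamma\le w<2\alpha$. The second branch has $\gamma=0$. It has $\theta=(h-\alpha)/(n-h)$ if $h<n$, and $\theta=0$ if $h=n$, in which case $w=n$. By the assumed inequalities, with maxima including both branches,
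\begin{equation}\label{param}
\begin{gathered}
\max\Big\{\min\{s,w\},\alpha+\frac\gamma2\Big\}=s,\qquad
\max\Big\{w,\frac{\alpha+\gamma/2+n\theta}{1+\theta}\Big\}=h,\\
\frac{\gamma+n\theta}{1+\theta}\le w .
\end{gathered}
\end{equation}

\emph{The root.} Take a non-empty compact nowhere dense set $E\subset\S^n$ with $\dim_HE=\min\{s,w\}$ and $\udB E=w$, for instance the union of a Cantor set and a convergent sequence. Let $(e_i)$ be a sequence in $E$ all of whose tails are dense. Choose distinct $\zeta_i\notin E$ with $\angle(\zeta_i,e_i)\le e^{-i}$. The set $F=\{\zeta_i\}$ consists of isolated points, its accumulation set is $E$, and $\udB F=w$. The root has level $0$, centre $o$ and directions $F$. Finitely many of its walls are glued to the entrances of the two blocks of level $1$. The others are handle walls, glued in pairs.

\emph{Weights.} Entrances and exits satisfy \eqref{block}, because $2\alpha\le n$ and $c_1$ is large. For the same reason, and by summation over dyadic annuli, $k$ directions which are $ck^{-1/n}$-separated satisfy $\sum_{\xi'\ne\xi}\angle(\xi,\xi')^{-2\alpha}\le Ck\log k$. By \eqref{walls}, the sum of $e^{-\alpha d(W,W')}$ over the other walls of the same kind as an entrance or exit $W$ is therefore at most $1/8$. For an entrance and an exit we have $e^{-\alpha d(W,W')}\le\frac18(a_jb_j)^{-1/2}$. Give the entrances of level $j$ the weight $\phi_j$ and the exits the weight $\phi_{j+1}$, where
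$$
\phi_j=\prod_{i<j}\sqrt{a_i/b_i}=e^{-\gamma j^2/2+O(j)}.
$$
Without the handle walls, \eqref{weights} then holds with $1/4$ in place of $1/2$.

Give the weight $1$ to all handle walls and all walls of the root. For these walls $U$ the numbers $\ell_U$ are still free. By \eqref{walls}, $e^{-\alpha d(W,W')}\le C\epsilon_W\epsilon_{W'}$, where $\epsilon_W=(\vartheta_We^{\ell_W})^{-\alpha}$. Thus \eqref{block}, \eqref{weights} and \eqref{total} hold once $\sum_U\epsilon_U$ is small enough in each block. We also require that $\ell_U$ agrees on paired handle walls, that $\ell_U\ge-2\log\vartheta_U$, that $\ell_U\ge\theta j^2+1$ on level $j\geq 1$, and that $\ell_U\ge i$ for the direction $\zeta_i$. This defines a thick group $G$. Every block of a branch has at least two entrances, so any path can be continued to the root without backtracking, and \eqref{spine} applies.

\emph{Two estimates.} Passing from an entrance to an exit of level $i$, directly or through handles, costs at least $\ell(a_i)+\ell(b_i)-C=2i+O(\log(i+1))$ in \eqref{chain}. Hence tiles of level $j$ have distance at least $(1-o(1))j^2$ from $o$. By \eqref{total}, for $\sigma\ge\alpha$ and in each branch,
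\begin{equation}\label{level}
\sum_{W\text{ wall of a tile of level }j}e^{-\sigma d(o,W)}\le e^{(\alpha+\gamma/2-\sigma+o(1))j^2}.
\end{equation}
Call a path \emph{rising} if it starts at the tile of $o$, enters a given branch through a fixed wall, and then leaves each tile through an exit. Rising paths reach
\begin{equation}\label{rising}
\prod_{i<j}b_i=e^{(\alpha+\gamma/2+o(1))j^2}
\end{equation}
tiles of level $j$. Their centres, and the points $p_W$ of their entrances and exits, have distance $(1+o(1))j^2$ from $o$.

\emph{The critical exponent.} Rise to level $j$, leave through a different entrance, and descend through entrances. This gives $(a_j-1)\prod_{i<j}a_ib_i=e^{(2\alpha+o(1))j^2}$ points of $Go$ within distance $(2+o(1))j^2$ of $o$. Together with \eqref{total}, this proves $\delta=\alpha$.

\emph{The Hausdorff dimension.} By \eqref{spine}, $E\subset\Lbd$. Moreover, a ray from $o$ to a limit point either crosses infinitely many walls or ends at an accumulation point of the spine of one tile, that is, in $GE$. Limit points of the first type form a set of dimension at most the larger of the two values of $\alpha+\gamma/2$, by (H2), \eqref{total} and \eqref{level}.

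Conversely, consider the end points of the infinite rising paths in a branch, with the measure obtained by choosing exits uniformly. If two paths separate before level $j$, then the geodesic joining their end points passes within $(1+o(1))j^2$ of $o$. So these points are at least $e^{-(1+o(1))j^2}$ apart. By \eqref{rising} and the mass distribution principle, the set of end points has dimension at least $\alpha+\gamma/2$. Now \eqref{param} gives $\dim_H\Lbd=s$.

\emph{The convex core entropy.} Choose a maximal $1$-separated set in the spine of each block. Let $n_j(k)$ be the number of its points within distance $k$ of the centre, for a block of level $j$. Then
\begin{equation}\label{net}
n_0(k)\le e^{(w+o(1))k},\qquad n_j(k)\le(k+1)e^{n\min\{k,\theta j^2\}+O(j)}\quad(j\ge1).
\end{equation}
Let $y$ lie on the spine of a tile of level $j$ not containing $o$, at distance $k$ from its centre $z$. Let $W$ be the wall through which $[o,y]$ enters the tile. Then $|y|\ge d(o,W)+d(p_W,y)-C$. If $W$ is not a handle wall, then $\ell_W=O(j+1)$. If $W$ is a handle wall and $y\notin[z,p_W]$, then $d(p_W,y)\ge k+\ell_W+2\log\vartheta_W-C\ge k-C$. In both cases
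\begin{equation}\label{entry}
|y|\ge d(o,W)+k-O(j+1).
\end{equation}
In the remaining case, the chosen points on $[z,p_W]$ contribute at most $Ce^{-\sigma d(o,W)}$ to $\sum_y e^{-\sigma|y|}$. By \eqref{level}, \eqref{net} and \eqref{entry}, for $\alpha\le\sigma\le n$ the tiles of level $j\ge1$ in a branch contribute at most
$$
\exp\big((\alpha+\gamma/2-\sigma+(n-\sigma)\theta+o(1))j^2\big).
$$
By \eqref{total}, the lifts of the root contribute a finite amount if also $\sigma>w$. So the sum converges for $h<\sigma\le n$, and $\h\le h$ by \eqref{spine}.

On the other hand, each tile in \eqref{rising} contains at least $ce^{n\theta j^2}$ uniformly separated spine points at distance $\theta j^2$ from its centre. Thus $\h\ge(\alpha+\gamma/2+n\theta)/(1+\theta)$. Since $\h\ge\omega$, the equality $\h=h$ will follow from \eqref{param} once we know that $\omega=w$.

\emph{The growth rate.} Every spine point $y$ as above satisfies $|y|\ge(1-o(1))j^2+k-C$. This follows from \eqref{entry}, except when $W$ is a handle wall and $y\in[z,p_W]$. In that case $k\le\ell_W$, the preceding tile also has level $j$, and \eqref{walls} in that tile gives the same lower bound for $d(o,W)$. By \eqref{net}, the number of chosen points of a branch within distance $R$ of the image of $o$ in $M$ is therefore at most
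$$
\exp\Big(\max_{0\le t\le R}\big(\gamma t+n\min\{R-t,\theta t\}\big)+o(R)\Big)
=\exp\Big(\frac{\gamma+n\theta}{1+\theta}R+o(R)\Big).
$$
The root adds $e^{(w+o(1))R}$ points. So $\omega\le w$ by \eqref{spine} and \eqref{param}. Finally, at most $k+1$ walls of the root have $\ell_U\le k+1$. The spine of the root thus contains at least $N_k(F)-k-1$ uniformly separated points of $M$ at distance $k$ from its centre. As $G$ is thick, \eqref{spine} gives $\omega\ge w$.
\end{proof}

\begin{example}\label{thin}
Let $n=1$ and $0<\alpha<1/2$. Take a root whose directions converge geometrically to a point, with distances $\ell_j\ge j$ so large that \eqref{weights} holds for $\phi=1$. Choose integers $k_j$ with $\ell_j=o(\log k_j)$. Take a block with $k_j$ equally spaced walls at distance $\ell(k_j)$, divide it by the rotation group of order $k_j$, and glue the quotient to the $j$th wall of the root.

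The resulting Fuchsian group has torsion, but \eqref{chain}, \eqref{spine} and \eqref{total} concern only the tiling and remain valid. Thus $\delta\le\alpha$. The part of the quotient spine within distance $R$ of the base point is covered by $O(R^2)$ unit balls, so $\omega=0$. The $j$th centre of rotation has distance $(1+o(1))(\log k_j)/(2\alpha)$ from $o$, and there are $k_j$ uniformly separated spine points at distance $\log k_j$ from it. Hence $\h\ge2\alpha/(1+2\alpha)$. Theorems~\ref{hausdorff} and \ref{small} now force
$$
\delta=\dim_H=\alpha<\frac{2\alpha}{1+2\alpha}=\h .
$$
So the first bound of Theorem~\ref{small} is attained here, and the second one fails without thickness.
\end{example}

\section{Amenability of the convex core}

For $E\subset\hat Y$ let $E^r$ be its open $r$-neighbourhood in $\hat Y$.

\begin{definition}
The convex core is \emph{non-amenable} if there is $\iota>0$ such that $\vol(E^1)\ge(1+\iota)\vol(E)$ for all bounded measurable sets $E\subset\hat Y$. Otherwise it is \emph{amenable}.
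\end{definition}

We identify functions on $\hat Y$ with $G$-invariant functions on $Y$, and write $\|\cdot\|$ for the norm of $L^2(\hat Y)$ and for operator norms. The operators
$$
A_tf(x)=\int_{Y\cap B_t(x)}f
$$
are symmetric, and their norms on $L^1(\hat Y)$ and $L^2(\hat Y)$ are at most $\sup_{x\in Y}V_x(t)$. A point of $E^r\setminus E^1$ is within distance $r$ of a point at distance $1/2$ from $E$. Hence $\mathbf 1_{E^r\setminus E^1}\le CA_{r+1}\mathbf 1_{E^1\setminus E}$, and
\begin{equation}\label{collar}
\vol(E^r\setminus E)\le C_r\vol(E^1\setminus E).
\end{equation}

The limit set is \emph{Ahlfors regular} of dimension $h$ if it carries a measure $\nu$ with $\nu(D(\xi,\rho))\asymp\rho^h$ for $\xi\in\Lbd$ and $0<\rho\le\pi$. Then $h=\dim_H=\h$. We recall why this property is uniform in the base point.

\begin{lemma}\label{regular}
If $\Lbd$ is Ahlfors regular of dimension $h$, then there are probability measures $\nu_x$ on $\Lbd$ with $\nu_x(D_x(\xi,\rho))\asymp\rho^h$, uniformly in $x\in Y$, $\xi\in\Lbd$ and $0<\rho\le\pi$. Moreover, $V_x(R)\asymp e^{hR}$ uniformly in $x\in Y$ and $R\ge1$.
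\end{lemma}

\begin{proof}
Let $\mu_x$ be $\nu$ multiplied by the $h$th power of the Poisson kernel at $x$. For $y=\xi^x_t$ we have
$$
\frac{d\mu_y}{d\mu_x}(\eta)\asymp\Big(\frac{e^{-t}}{(e^{-t}+\angle_x(\xi,\eta))^2}\Big)^h .
$$
Taking $x=o$ and using (H1), we see that all $\mu_y$ with $y\in Y$ have mass $\asymp1$. The same formula then gives $\mu_x(D_x(\xi,e^{-t}))\le Ce^{-ht}$ for all $x\in Y$. Summing over dyadic annuli, we find that $\mu_y$ has mass at most $CK^{-h}$ outside $D_x(\xi,Ke^{-t})$. For a large fixed $K$ it follows that $\mu_x(D_x(\xi,Ke^{-t}))\ge ce^{-ht}$. Let $\nu_x$ be the normalisation of $\mu_x$. The volume estimate follows from (H1) and (H2).
\end{proof}

We also need dyadic cubes \cite[Theorem~2.2]{hk}. For each $x$ there are finite Borel partitions $\mathcal Q_i$ of $\Lbd$, $i\ge0$, each refining the previous one, such that every $Q\in\mathcal Q_i$ has a point $\zeta_Q$ with
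$$
\Lbd\cap D_x(\zeta_Q,2c_2e^{-i})\subset Q\subset D_x(\zeta_Q,Ce^{-i}).
$$
The constants $c_2$ and $C$ are absolute.

\begin{theorem}\label{amenable}
Let $G$ be a non-elementary Kleinian group with Ahlfors regular limit set. Then $\delta=\h$ if and only if the convex core is amenable.
\end{theorem}

\begin{proof}
Put $h=\h$. The first implication follows the pattern of the known proofs for coverings \cite{rob,cds}.

\emph{Suppose that the convex core is amenable.} By \eqref{collar}, for each $L\ge1$ there is a bounded set $E$ with $0<\vol(E^{L+1})\le2\vol(E)$. On $E$ we have $A_L\mathbf 1_{E^{L+1}}\ge ce^{hL}$. Hence $\|A_L\|\ge ce^{hL}$.

Assume that $\delta<h$, and choose $\sigma$ with $\max\{\delta,h/2\}<\sigma<h$. For $x,p\in Y$, let $z_i\in[x,p]$ be the point at integer distance $i$ from $x$. Sorting the points $y$ by their projection to $[x,p]$, we get
\begin{align*}
\int_{Y\cap B_L(x)}e^{-\sigma d(y,p)}dy
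&\le Ce^{-\sigma d(x,p)}\sum_{i\le L}e^{\sigma i}\int_{Y\cap B_{L-i+C}(z_i)}e^{-\sigma d(z_i,y)}dy\\
&\le Ce^{-\sigma d(x,p)}\sum_{i\le L}e^{\sigma i+(h-\sigma)(L-i)}\le Ce^{\sigma L}e^{-\sigma d(x,p)}.
\end{align*}
The finite positive function $\psi=\sum_ge^{-\sigma d(\cdot,go)}$ therefore satisfies $A_L\psi\le Ce^{\sigma L}\psi$. Schur's test gives $\|A_L\|\le Ce^{\sigma L}$, which is a contradiction for large $L$.

\emph{Suppose that the convex core is non-amenable.} Let $S_Lf(x)$ be the integral of $f$ over $\{y\in Y:|d(x,y)-L|\le3\}$, and let $b$ be the volume of a unit ball. We claim that
\begin{equation}\label{lower}
\|S_L\|\ge b\,e^{\delta L}.
\end{equation}
Let $q\ge L$ be an integer and $qL\le|g|<(q+1)L$. Divide $[o,go]$ into $q$ equal parts. The unit balls about the $q+1$ division points lie in $Y$, and distances between points of consecutive balls lie in $[L-2,L+3]$. With $\chi=\sum_g\mathbf 1_{B_1(go)}$, this gives
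$$
\|S_L\|^q\|\chi\|^2\ge\langle S_L^q\chi,\chi\rangle\ge b^{q+1}\,\#\{g:qL\le|g|<(q+1)L\}.
$$
Taking $q$th roots and the upper limit proves \eqref{lower}.

It now suffices to show that, for all large integers $r$, all integers $k\ge1$ and $L=4rk$,
\begin{equation}\label{key}
e^{-2hL}\|S_L\|^2\le Cr(1+\iota)^{-r}+C_r/k ,
\end{equation}
where $C$ is independent of $r$ and $k$, and $C_r$ is independent of $k$. Indeed, choosing first $r$ and then $k$, we obtain $\|S_L\|<be^{hL}$, and so $\delta<h$.

Let $f\ge0$ be bounded, with bounded support in $\hat Y$, and let $J=\{0,4r,\dots,L-4r\}$. For $j\in J$ and a large constant $\kappa'=\kappa'(n)$, define on $Y$
$$
\Phi_j=\max_{j\le i\le j+4r}e^{-h(L-i)}A_{L-i+\kappa'}f,\qquad
\Psi_j(z)=\inf\{\Phi_j(y):y\in Y,\ d(y,z)<r\},
$$
where $i$ runs through integers. Then $\|\Phi_j\|^2\le Cr\|f\|^2$. The $r$-neighbourhood of $\{\Psi_j>t\}$ is contained in $\{\Phi_j>t\}$. Applying non-amenability $r$ times to each level set, we get
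\begin{equation}\label{inf}
\|\Psi_j\|^2\le(1+\iota)^{-r}\|\Phi_j\|^2\le Cr(1+\iota)^{-r}\|f\|^2 .
\end{equation}

Fix $x\in Y$, and for the rest of the proof write $\xi_t$ for $\xi^x_t$. By (H2), Lemma~\ref{regular} and Fubini's theorem, every function $\psi\ge0$ satisfies
\begin{equation}\label{fubini}
\int A_\rho\psi(\xi_t)\,d\nu_x(\xi)\le C_\rho e^{-ht}A_{t+\rho}\psi(x).
\end{equation}
Put $u(\xi)=A_{\kappa+4}f(\xi_L)$. If $y\in Y$ and $|d(x,y)-L|\le3$, then (H1) and (H2) give $\nu_x\{\xi:d(\xi_L,y)\le\kappa+4\}\ge ce^{-hL}$. With \eqref{fubini} and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{moments}
e^{-hL}S_Lf(x)\le C\int u\,d\nu_x,\qquad \int u^2d\nu_x\le Ce^{-hL}A_{L+\kappa+4}(f^2)(x).
\end{equation}
Let $u_i$ be the conditional expectation of $u$ with respect to $\mathcal Q_i$ and $\nu_x$. If $i\le L$ and $\xi,\eta$ lie in the same cube of $\mathcal Q_i$, then $d(\eta_i,\xi_L)\le L-i+C$. Fubini's theorem on that cube shows, for $\kappa'$ large enough, that
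\begin{equation}\label{cone}
u_i(\eta)\le Ce^{-h(L-i)}A_{L-i+\kappa'}f(y)\quad\text{if } y\in Y,\ d(y,\eta_i)\le\kappa+1 .
\end{equation}

For $j\in J$ and $Q\in\mathcal Q_j$ let
$$
\beta_Q=\min\{u_i(\eta):\eta\in Q,\ j\le i\le j+4r\}.
$$
This number is the average of $u_{j+4r}$ over a subcube of $Q$ of measure at least $\nu_x(Q)/C_r$. By Jensen's inequality,
\begin{equation}\label{osc}
\int_Qu_j^2\,d\nu_x\le2\nu_x(Q)\beta_Q^2+C_r\int_Q(u_{j+4r}-u_j)^2d\nu_x .
\end{equation}

Next we compare $\beta_Q$ with $\Psi_j$. Let $\xi\in\Lbd\cap D_x(\zeta_Q,c_2e^{-j})$, and let $y\in Y$ satisfy $d(y,\xi_{j+2r})\le r+1$. By (H1), $d(y,\eta_i)\le\kappa+1$ for some $\eta\in\Lbd$ and some integer $i\in[j,j+4r]$. By (H2), $\angle_x(\xi,\eta)\le Ce^{-j-r}$, so $\eta\in Q$ when $r$ is large. Now \eqref{cone} gives $\beta_Q\le C\Phi_j(y)$. Hence $\beta_Q\le C\Psi_j$ on $Y\cap B_1(\xi_{j+2r})$, and so $\beta_Q^2\le CA_1(\Psi_j^2)(\xi_{j+2r})$. The points $\xi$ considered here form a subset of $Q$ of measure at least $c\,\nu_x(Q)$. Therefore \eqref{fubini} implies
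$$
\sum_{Q\in\mathcal Q_j}\nu_x(Q)\beta_Q^2\le Ce^{-h(j+2r)}A_{j+2r+1}(\Psi_j^2)(x).
$$

Sum \eqref{osc} over $Q$ and average over $j\in J$. We have $(\int u\,d\nu_x)^2\le\int u_j^2\,d\nu_x$, and the martingale differences $u_{j+4r}-u_j$ are orthogonal. With \eqref{moments} we arrive at
$$
e^{-2hL}(S_Lf(x))^2\le\frac Ck\sum_{j\in J}e^{-h(j+2r)}A_{j+2r+1}(\Psi_j^2)(x)
+\frac{C_r}ke^{-hL}A_{L+\kappa+4}(f^2)(x).
$$
The cubes no longer appear in this inequality. Integrating it over $x\in\hat Y$ and using \eqref{inf}, we obtain \eqref{key}.
\end{proof}

Recall that a graph is amenable if $\inf\#\partial K/\#K=0$, where $K$ runs through its finite connected subgraphs and $\partial K$ is the set of vertices of $K$ with a neighbour outside $K$.

\begin{corollary}\label{pants}
For a hyperbolic surface of infinite type with strongly bounded geometry and Ahlfors regular limit set, $\delta<\h$ if and only if $\Gr$ is non-amenable.
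\end{corollary}

\begin{proof}
We check that $\Gr$ and the convex core are amenable simultaneously. Given $K\subset\Gr$, let $E\subset\hat Y$ consist of the corresponding pants and the adjacent collars in the funnels, truncated far out in the cusps. Then $\vol(E)\ge c\,\#K$ and $\vol(E^1\setminus E)\le C\,\#\partial K$. This gives one implication.

Now let $\Gr$ be non-amenable and let $E\subset\hat Y$ be bounded. Suppose that half of the area of $E$ lies at depth at least $2$ in the cusp neighbourhoods of area one. Moving that part by distance $2$ away from the cusps multiplies its area by $e^2$, so $\vol(E^3)\ge2\vol(E)$. Otherwise $E$ comes within bounded distance of the thick parts of at least $c\,\vol(E)$ pairs of pants. Neighbourhoods of finite sets in $\Gr$ grow exponentially, so $\vol(E^r)\ge2\vol(E)$ for some $r$ independent of $E$. By \eqref{collar}, the convex core is non-amenable.
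\end{proof}

\section{Examples with strongly bounded geometry}

Let $Q$ be a compact hyperbolic surface of genus zero with six boundary geodesics of length $1$. Call four of them inner and two outer. Glue the inner ones in pairs and attach funnels to the outer ones. This gives a convex cocompact Fuchsian group $\Gamma$, whose limit set is Ahlfors regular of dimension $h=\delta(\Gamma)<1$ \cite{sul79}. It has a normal subgroup $N$ whose convex core consists of copies $Q_p$ of $Q$, indexed by the vertices $p$ of the $4$-regular tree $\mathcal T$. Since $N$ and $\Gamma$ have the same limit set, Corollary~\ref{pants} gives $\delta(N)<h$. Fix $\sigma$ with $\delta(N)<\sigma<h$.

Let $H_0$ be the convex hull for $N$, and let $Z_p\subset H_0$ be the preimage of $Q_p$. By Lemma~\ref{uniform}, for all $x\in H_0$ and all $p$,
\begin{equation}\label{sparse}
Z_p\cap B_R(x)\text{ is covered by }Ce^{\sigma R}\text{ unit balls}.
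\end{equation}
If $d(x,Z_p)\ge D$, the rays from $x$ which meet $Z_p$ therefore have $\nu_x$-measure at most $Ce^{-(h-\sigma)D}$. Fix $D$ so that this is less than $1/2$. For such $x$ and all $R\ge1$,
\begin{equation}\label{escape}
\text{the rays from $x$ in $H_0\setminus Z_p$ reach $ce^{hR}$ $1$-separated points at time $R$.}
\end{equation}

Fix a vertex $p_0$ and an infinite subtree $\mathcal S\subset\mathcal T$ containing it. Deform $Q_{p_0}$ continuously with a parameter $t\in[0,1]$, keeping the inner boundary lengths fixed, by shrinking the two outer geodesics and a geodesic which bounds a pair of pants with them. As these three lengths tend to $0$, cutting off a constant function in their collars shows that $\lambda_0\to0$ for the group of that pair of pants. By (H4), we can arrange that its critical exponent exceeds $h$ at $t=1$.

Take the union of the $Q_p$ with $p\in\mathcal S$, with $Q_{p_0}$ deformed, and attach funnels to all free boundary geodesics. Let $G=G(\mathcal S,t)$ be the resulting Fuchsian group. It is thick. The surface has strongly bounded geometry, its convex core is tight, and $\Gr$ is quasi-isometric to $\mathcal S$. For nearby values of $t$ the convex cores are bi-Lipschitz equivalent with constant close to $1$, so $\delta(G)$ is continuous in $t$. It is at most $\delta(N)$ for $t=0$ and exceeds $h$ for $t=1$. Thus it takes every value in $[\sigma,h]$.

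Let $Z\subset H$ be the preimage of the deformed piece, and take $o\in Z$. The set $Z$ lies within bounded distance of $Go$. The closure of each component of $H\setminus Z$ is convex. It embeds isometrically into the closure of a component of $H_0\setminus Z_{p_0}$, and the embedding is onto if $\mathcal S=\mathcal T$.

\begin{example}\label{exA}
Let $\mathcal S=\mathcal T$, so that $\Gr$ is non-amenable, and choose $t$ with $\delta(G)=h$. Fix $x\in H$ and $R\ge1$. The points $y\in H\cap B_R(x)$ for which $[x,y]$ misses $Z$ are covered by $Ce^{hR}$ unit balls, by Lemma~\ref{regular} for $N$.

For any other $y$, cut $[x,y]$ at its first and last points in $Z$, and let $i,j,k$ be the integer parts of the three lengths. Up to bounded error, there are $Ce^{\sigma i}$ choices for the first point by \eqref{sparse}. There are then $Ce^{hj}$ choices for the last point by (H3), and $Ce^{hk}$ choices for $y$. Hence
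$$
V_x(R)\le C\sum_{i+j+k\le R+1}e^{\sigma i+hj+hk}\le CRe^{hR}.
$$
In particular $\h=h=\delta$. Every $x\in H$ is within bounded distance of a point at distance at least $D$ from $Z$, so \eqref{escape} gives $V_x(R)\ge ce^{hR}$. This proves Theorem~\ref{D}(1).
\end{example}

\begin{example}\label{exB}
Regard $p_0$ as the root of $\mathcal T$. Put $n_1=2$ and $n_{i+1}=2^{n_i}$. Let $\mathcal S$ consist of a ray $p_0,p_1,\dots$ together with all descendants of each $p_{n_i}$ up to $n_i^2$ generations. It contains arbitrarily long unbranched segments, so $\Gr$ is amenable. Choose $t$ with $\sigma<\delta(G)<h$.

For a small constant $c$ and $R_i=cn_{i+1}$ we have $v(R_i)\le C(n_{i+1}+3^{n_i^2})$, so $\log v(R_i)=o(R_i)$. Lemma~\ref{uniform} and \eqref{fmchain} give $\delta=\dim_H=\ldB$.

Next choose $x\in H$ with $|x|\le Cn_i$ lying over $Q_{p_{n_i+l}}$, where the fixed integer $l$ is so large that \eqref{escape} applies with $p=p_{n_i}$. The rays in \eqref{escape} stay over descendants of $p_{n_i}$. For large $i$ they thus stay over $\mathcal S$ up to time $T_i=cn_i^2$. So $V(Cn_i+T_i)\ge ce^{hT_i}$, and $\h\ge h>\delta$.

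It remains to prove divergence. We apply a theorem of Yang \cite[Theorem~B]{yang} to the action on $H$. It says that $G$ is of divergence type if, for some $\rho>0$, the following set has exponential growth rate less than $\delta$: the set of $g\in G$ for which some geodesic segment in $H$ from $B_\rho(o)$ to $B_\rho(go)$ has its interior outside the $\rho$-neighbourhood of $Go$. Take $\rho$ so large that this neighbourhood contains $Z$. A non-degenerate segment of this kind lies in the closure of one of finitely many components of $H\setminus Z$, and ends within distance $\rho$ of the intersection of that closure with $Z$. By \eqref{sparse}, the growth rate is at most $\sigma<\delta$. This proves Theorem~\ref{D}(2).
\end{example}

We close with the case which Theorem~\ref{range} leaves open.

\begin{problem}
Determine the possible quadruples $(\delta,\dim_H,\h,\omega)$ of thick Kleinian groups with $\delta>n/2$.
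\end{problem}

\end{document}
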